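\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\newcounter{mycount}
\theoremstyle{plain}
\newtheorem{theorem}[mycount]{Theorem}
\newtheorem{lemma}[mycount]{Lemma}
\newtheorem{corollary}[mycount]{Corollary}
\newtheorem{proposition}[mycount]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}
\numberwithin{definition}{section}
\newcommand{\Q}{{\sf Q}}
\newcommand{\Pyr}{\mathcal{P}}
\begin{document}

\title{Signs and Pyramids for Exponential Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Q=(\Q_1,\Q_2,\ldots)$ be an exponential structure, let $M(n)$ be the number of minimal elements of $\Q_n$, and let $r_n$ be $(-1)^n$ times the M\"obius number of $\Q_n$ with a $\hat0$ adjoined. Jin showed for two exponential structures that $r_n$ counts pyramids. We settle the sign question for all exponential structures. Let $k$ be the least integer with $M(k)>1$. If $k$ is even, then $r_n>0$ for every $n\ge k$; we give a sharp lower bound, the asymptotics, and a formula for $r_n$ as a sum over pyramids with nonnegative weights. If $k$ is odd, then $r_n$ takes both signs infinitely often. In particular, $M(2)>1$ implies $r_n\ge 2^{1-n}(n-1)!\,M(n)$, and the constant is optimal. We then extend Jin's unweighted interpretation to every CL-shellable exponential structure, and show that it does not extend to every structure with positive $r_n$. Finally, we construct complete non-ambiguous trees in each dimension $r\ge2$ and prove by a bijection that their number is $r_n$ for the poset of $r$-partitions.
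\end{abstract}

\maketitle

\section{Introduction}
Let $\Pi_n$ be the lattice of partitions of $[n]$, with finer partitions below coarser ones. Its upper intervals are partition lattices and its lower intervals are products of partition lattices. Stanley \cite{St78}, \cite[Section 5.5]{EC2} turned these properties into axioms. A sequence $\Q=(\Q_1,\Q_2,\ldots)$ of finite posets is an \emph{exponential structure} if the following hold.
\begin{enumerate}
\item $\Q_n$ has a greatest element $\hat1$, and all its maximal chains have $n$ elements.
\item For each $\pi\in\Q_n$, the interval $[\pi,\hat1]$ is isomorphic to a partition lattice, denoted $\Pi_{|\pi|}$.
\item If $\rho\le\pi$ is minimal and $\pi$, as an element of $[\rho,\hat1]\cong\Pi_n$, has $b_i$ blocks of size $i$, then $\{\sigma:\sigma\le\pi\}\cong\Q_1^{b_1}\times\cdots\times\Q_n^{b_n}$.
\end{enumerate}
The \emph{type} $(b_1,\ldots,b_n)$ of $\pi$ does not depend on $\rho$. For every minimal $\rho$ we fix an identification of $[\rho,\hat1]$ with the lattice of partitions of an $n$-set, whose elements we call the \emph{points} of $\rho$. Let $M(n)$ be the number of minimal elements of $\Q_n$, and put $M(0)=1$. Counting pairs $\rho\le\pi$ shows that the number of elements of type $(b_1,\ldots,b_n)$ is
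\begin{equation}\label{E:type}
\frac{n!\,M(n)}{\prod_i (i!\,M(i))^{b_i}\,b_i!}.
\end{equation}
We study the numbers $r_n=r_n(\Q_n)$ given by
\begin{equation}\label{E:defr}
\sum_{n\ge1}r_n\frac{z^n}{n!\,M(n)}=-\log F(z),\qquad F(z)=\sum_{n\ge0}\frac{(-z)^n}{n!\,M(n)}.
\end{equation}
By a theorem of Stanley, $r_n=(-1)^n\mu(\hat0,\hat1)$, where $\mu$ is the M\"obius function of the poset $\bar\Q_n$ obtained by adjoining a least element $\hat0$ to $\Q_n$. Three classical examples are the following.
\begin{enumerate}
\item $\Pi_n^{(r)}$, the partitions of $[rn]$ with all block sizes divisible by $r$.
\item $\Q_n^{(r)}$, the $r$-partitions of $[n]$. These are sets of $r$-tuples $(B_1,\ldots,B_r)$ with $|B_1|=\cdots=|B_r|$ whose $i$-th entries partition $[n]$ for each $i$. One moves up by merging tuples entry by entry.
\item $\Q_n(q)$, the direct sum decompositions of $\mathbb F_q^n$.
\end{enumerate}

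Sagan \cite{Sagan} and Welker \cite{Welker} proved that these posets, with $\hat0$ adjoined, are CL-shellable, so that $r_n\ge0$ for them. Jin \cite{Jin} proved that $r_n$ counts pyramids in the first two examples, and gave bijections to permutations with a prescribed descent set and, for $\Q_n^{(2)}$, to the complete non-ambiguous trees of Aval, Boussicault, Bouvel and Silimbani \cite{ABBS}. Aisbett \cite{Aisbett} found an EL-labeling of $\bar\Q_n^{(r)}$ and a recursion for its M\"obius number. Dukes, Selig, Smith and Steingr\'imsson \cite{DSSS} counted the complete non-ambiguous trees with given leaves; see also \cite{SZ}. These results concern particular families. We know of no earlier result on the sign of $r_n$ for a general exponential structure, although $r_n$ can only count something if it is nonnegative.

Our main result, Theorem~\ref{T:sign}, answers this question with no hypothesis on $\Q$. Call the least $k$ with $M(k)>1$ the \emph{index} of $\Q$. It is infinite exactly when $\Q_n\cong\Pi_n$ for all $n$. We prove that
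\begin{center}
\emph{$r_n\ge0$ for all $n$ if and only if the index of $\Q$ is even or infinite.}
\end{center}
Every index $k\ge2$ occurs. For even index we obtain a sharp lower bound, an asymptotic formula, and an expression of $nr_n$ as the total weight of a set of pyramids, with explicit nonnegative rational weights. For odd index, both signs occur infinitely often.

The closest analytic result is due to Gessel \cite{Gessel}. He showed that the reciprocal of $\sum_{j<k}(-z)^j/j!$ has positive coefficients when $k$ is even; see \cite{EGS} for other subseries of $e^{-z}$. This is the limit $M(k)\to\infty$ of our setting. His method requires nonnegative coefficients in the reciprocal of the corresponding ordinary series. This fails here, as $1/(1-x+x^2/2)$ shows.

Next we ask when the weights can be dispensed with. Theorem~\ref{T:pyr} shows that $r_n$ counts pyramids of points whenever $\Q_n$ carries what we call a crossing system, and that every CL-shellable $\bar\Q_n$ has one. This contains both pyramid theorems of \cite{Jin} and also covers $\Q_n(q)$. The same statement for all structures with positive $r_n$ is false, by Proposition~\ref{P:no}. We do not characterize the structures that have a crossing system.

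Lastly, \cite{Jin} suggests that the pyramids for $\Q_n^{(r)}$ should yield $r$-dimensional complete non-ambiguous trees, but treats trees only for $r=2$. We define such trees for all $r$ and give the bijection in Theorem~\ref{T:tree}. A different higher-dimensional generalization of non-ambiguous trees appears in \cite{ABDHL}.

Section~\ref{S:heap} collects what we need about heaps. Section~\ref{S:sign} treats arbitrary exponential structures, Section~\ref{S:cross} treats those with a crossing system, and Section~\ref{S:tree} treats the $r$-partitions.

\section{Heaps, pyramids and acyclic orientations}\label{S:heap}
We need Viennot's heaps \cite{Viennot} only when no piece is repeated. Let $\Gamma$ be a simple graph. Its vertices are the pieces, and adjacent pieces are said to \emph{cross}.

\begin{definition}
A \emph{heap} on a set $S$ of pieces is a partial order on $S$ in which crossing pieces are comparable and each cover relation joins crossing pieces. A \emph{pyramid} is a heap with a greatest element, its \emph{top}. We write $\Pyr(S,v)$ for the set of pyramids on $S$ with top $v$.
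\end{definition}

Directing each edge upwards identifies the heaps on $S$ with the acyclic orientations of the induced graph on $S$. The pyramids become the orientations with a single sink. Let $\Gamma$ have vertex set $V$ and chromatic polynomial $\chi_\Gamma(t)$. A theorem of Greene and Zaslavsky \cite[Theorem 7.3]{GZ} states that
\begin{equation}\label{E:GZ}
|\Pyr(V,v)|=(-1)^{|V|-1}[t]\,\chi_\Gamma(t)\qquad\text{for every }v\in V;
\end{equation}
see \cite{BN} for a proof by heaps.

If $H_A,H_B$ are heaps on disjoint sets $A,B$, let $H_B\circ H_A$ be the heap on $A\cup B$ obtained by directing all edges between $B$ and $A$ towards $A$. The following decomposition is standard, and it is also used in the bijections of \cite{Jin}.

\begin{lemma}\label{L:split}
Let $u,v\in S$ cross. Then $(H_A,H_B)\mapsto H_B\circ H_A$ is a bijection
\[
\bigsqcup_{S=A\sqcup B,\ u\in A,\ v\in B}\Pyr(A,u)\times\Pyr(B,v)\longrightarrow\Pyr(S,u).
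\]
Consequently $H_B\circ H_A\mapsto H_A\circ H_B$ is a bijection from $\Pyr(S,u)$ to $\Pyr(S,v)$.
\end{lemma}
\begin{proof}
In $H_B\circ H_A$ we have $v<u$, so $u$ is the top, and $B=\{x:x\le v\}$. Conversely, take a pyramid with top $u$, and put $B=\{x:x\le v\}$ and $A=S\setminus B$. Then $u\in A$, and every edge between $B$ and $A$ points towards $A$. A directed path from $x\in B$ to $v$ stays in $B$, and one from $x\in A$ to $u$ stays in $A$. So the two restrictions are pyramids with tops $v$ and $u$. The last claim follows by exchanging $u$ and $v$.
\end{proof}

\section{On an arbitrary exponential structure}\label{S:sign}
If the index is infinite, then $F=e^{-z}$ and $r_n=0$ for $n\ge2$. All other cases are covered by our main result.

\begin{theorem}\label{T:sign}
Let $\Q$ be an exponential structure of finite index $k$. Then $r_1=1$, $r_n=0$ for $1<n<k$, and $r_k=(-1)^k(M(k)-1)$.
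\begin{enumerate}
\item[(a)] If $k$ is even, then for every $n\ge k$,
\begin{equation}\label{E:lower}
\frac{r_n}{n!\,M(n)}\ \ge\ -[z^n]\log\Bigl(\sum_{j=0}^{k-1}\frac{(-z)^j}{j!}+\frac{z^k}{k!\,M(k)}\Bigr)\ >\ 0.
\end{equation}
For all values of $k$, $M(k)$ and $n$, the middle term is the infimum of the left side. Moreover, $F$ has a least positive zero $x_0<k$, and $r_n\sim(n-1)!\,M(n)\,x_0^{-n}$.
\item[(b)] If $k$ is odd, then $r_n>0$ for infinitely many $n$ and $r_n<0$ for infinitely many $n$.
\end{enumerate}
\end{theorem}

We prove the inequalities in (a) in Lemmas~\ref{L:half} and~\ref{L:pos}, the asymptotic formula in Lemma~\ref{L:asym}, part (b) in Lemma~\ref{L:odd}, and the sharpness in Lemma~\ref{L:ex}.

We first record what the axioms give. An element of $\Q_{n+1}$ with blocks of sizes $n$ and $1$ lies above $M(n)$ minimal elements, so $M(n+1)\ge M(n)$. Also $M(1)=1$, and $M(k)\ge2$ because it is an integer. Hence the numbers $a_n=1/M(n)$ satisfy
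\begin{equation}\label{E:adm}
a_0=\cdots=a_{k-1}=1,\qquad \tfrac12\ge a_k\ge a_{k+1}\ge\cdots\ge0,
\end{equation}
with $k\ge2$. In the next two subsections $(a_n)$ is any real sequence satisfying \eqref{E:adm}, and $F(z)=\sum_n a_n(-z)^n/n!$. Since $e^zF=1-e^z\sum_{j\ge k}(1-a_j)(-z)^j/j!$, we have $-\log F=z+O(z^2)$ and
\begin{equation}\label{E:small}
-[z^n]\log F=\sum_{j=k}^n\frac{(-1)^j(1-a_j)}{j!\,(n-j)!}\qquad(2\le n<2k).
\end{equation}
This gives the values of $r_1,\ldots,r_k$ in the theorem.

\subsection{Even index}
Let $k$ be even. We will multiply $F$ by a series which makes all nonconstant coefficients nonpositive. The same multiplier serves for every sequence \eqref{E:adm}, namely
\[
U(z)=\sum_{n\ge0}u_nz^n,\qquad u_0=1,\qquad u_n=\frac{u_{n-1}}{\min(n,k)}.
\]
Thus $u_n=1/n!$ for $n\le k$, and $U$ has radius of convergence $k$. For fixed $n$ put
\[
t_j=\frac{u_{n-j}}{j!},\qquad S_j=t_j-t_{j-1}+\cdots+(-1)^jt_0\qquad(0\le j\le n).
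\]
Then
\begin{equation}\label{E:ratio}
\frac{t_j}{t_{j-1}}=\frac{\min(n-j+1,k)}{j},\qquad\text{so that}\qquad t_{k-1}\ge t_k\ge\cdots\ge t_n.
\end{equation}

\begin{lemma}\label{L:half}
For every $n\ge k$ we have $S_k\le t_k/2$.
\end{lemma}
\begin{proof}
We first claim that
\begin{equation}\label{E:two}
\frac{k}{k+j+1}\le\frac{S_j}{t_j}\le\frac{k}{k+j}\qquad\text{for }0\le j\le\min(n-k,k-1).
\end{equation}
This holds for $j=0$. For $j\ge1$ in this range, \eqref{E:ratio} gives $S_j/t_j=1-(j/k)S_{j-1}/t_{j-1}$. By induction this lies between $(k-1)/(k+j-1)$ and $k/(k+j)$. The first of these numbers is at least $k/(k+j+1)$ because $j\le k-1$. This proves \eqref{E:two}.

If $n\ge2k-1$, then $t_k=t_{k-1}$, and \eqref{E:two} gives $S_{k-1}\ge t_{k-1}/2$. Hence $S_k=t_k-S_{k-1}\le t_k/2$.

Now let $k\le n\le2k-2$ and $i=n-k$. For $i\le j\le k$ we have $t_j=\binom nj/n!$; in particular $t_i=t_k$. Put
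\[
S'_j=\frac1{n!}\binom{n-1}{j}=\frac{n-j}{n}\,t_j\qquad(i\le j\le k).
\]
For $i<j\le k$ we have both $S_j+S_{j-1}=t_j$ and $S'_j+S'_{j-1}=t_j$. Therefore, by \eqref{E:two} with $j=i$,
\[
|S_k-S'_k|=|S_i-S'_i|\le\Bigl(\frac kn-\frac k{n+1}\Bigr)t_k .
\]
It follows that $S_k\le\bigl(1-\frac{k}{n+1}\bigr)t_k\le t_k/2$.
\end{proof}

Define
\[
P=1-FU,\qquad D=-F-F'=\sum_{m\ge k-1}(-1)^{m+1}(a_m-a_{m+1})\frac{z^m}{m!}.
\]
Then
\begin{equation}\label{E:key}
-\frac{F'}{F}=1+\frac{DU}{1-P}.
\end{equation}
We write $G\succeq0$ if the series $G$ has nonnegative coefficients.

\begin{lemma}\label{L:pos}
We have $P\succeq0$ and $DU\succeq0$, and $-[z^n]\log F>0$ for all $n\ge k$. If $F_0=\sum_{j\le k}a_j(-z)^j/j!$, then $\log F_0-\log F\succeq0$.
\end{lemma}
\begin{proof}
Write $P=\sum_nP_nz^n$. Since $F$ agrees with $e^{-z}$ below degree $k$ and $U$ agrees with $e^z$ up to degree $k$, we have $P_n=0$ for $n<k$ and $P_k=(1-a_k)/k!>0$. For $n\ge k$, as $k$ is even,
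\begin{equation}\label{E:Pn}
-P_n=(S_k-t_k)+\bigl(a_kt_k-a_{k+1}t_{k+1}+a_{k+2}t_{k+2}-\cdots\bigr).
\end{equation}
The first bracket is at most $-t_k/2$ by Lemma~\ref{L:half}. The second is an alternating sum of nonincreasing nonnegative terms by \eqref{E:ratio}, so it is at most $a_kt_k\le t_k/2$. Thus $P\succeq0$.

The coefficients of $DU$ vanish below degree $k-1$. For $n\ge k-1$, with $t_k=0$ if $n=k-1$,
\[
[z^n]DU=\sum_{m=k-1}^n(-1)^{m+1}(a_m-a_{m+1})t_m\ \ge\ (1-a_k)t_{k-1}-a_kt_k\ \ge\ \frac{t_{k-1}-t_k}{2}.
\]
Here we used $t_m\le t_k$ for $m\ge k$ and $\sum_{m\ge k}(a_m-a_{m+1})\le a_k$. By \eqref{E:ratio} the right side is nonnegative, and it is positive for $k-1\le n\le 2k-2$. As $P_k>0$, equation \eqref{E:key} shows that $-F'/F$ has positive coefficients in all degrees from $k-1$ on.

Finally, let $G=F_0-F$. Then $[z^n]GU=a_{k+1}t_{k+1}-a_{k+2}t_{k+2}+\cdots\ge0$. The sequence $a_0,\ldots,a_k,0,0,\ldots$ also satisfies \eqref{E:adm}, so $F_0U=1-\tilde P$ with $\tilde P\succeq0$. Hence $G/F_0=GU/(1-\tilde P)\succeq0$, and $\log F_0-\log F=-\log(1-G/F_0)\succeq0$.
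\end{proof}

Lemma~\ref{L:pos}, applied to $F$ and to $F_0$, proves both inequalities in \eqref{E:lower}.

\begin{lemma}\label{L:asym}
Suppose that $a_{k+1}>0$. Then $F$ has a least positive zero $x_0<k$, and $[z^{n-1}](-F'/F)\sim x_0^{-n}$.
\end{lemma}
\begin{proof}
For $n=2k$ we have $t_j=t_0k^j/j!$ for $j\le k$. So Lemma~\ref{L:half} and $a_k\le\frac12$ give $F_0(k)\le0$. Moreover, $F_0(k)-F(k)$ is an alternating sum of nonincreasing terms in which the first is larger than the second. Hence $F(k)<0$, and $x_0$ exists.

We have $P_k>0$, and $P_{k+1}\ge a_{k+1}/(k+1)!>0$ by \eqref{E:Pn}. The series $P$ converges for $|z|<k$, and $P(x_0)=1$. By the triangle inequality, $x_0$ is the only solution of $P(z)=1$ with $|z|\le x_0$. Also $P'(x_0)>0$. Thus $x_0$ is a simple zero of $F$, and $F$ has no other zero in $|z|\le x_0$. Consequently $-F'/F-1/(x_0-z)$ is holomorphic in a larger disc, and the claim follows.
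\end{proof}

Since $[z^{n-1}](-F'/F)=r_n/((n-1)!\,M(n))$, this is the asymptotic formula in (a).

\subsection{Odd index}
\begin{lemma}\label{L:odd}
If $k$ is odd, then $-\log F$ has infinitely many coefficients of each sign.
\end{lemma}
\begin{proof}
Put $R=k$ if $k\ge5$ and $R=7/2$ if $k=3$. We show that $F$ is positive on $[0,R]$ but has a zero in the disc $|z|\le R$.

For $0\le x\le k+1$ the terms $a_jx^j/j!$ with $j\ge k$ are nonincreasing, so
\begin{equation}\label{E:odd}
F(x)\ge\sum_{j<k}\frac{(-x)^j}{j!}-\frac{x^k}{2\,k!}.
\end{equation}
For $k=3$ the right side is $(4-(x-2)^3)/12$, which is positive on $[0,7/2]$. For $k\ge5$, Taylor's formula and $e^{-xs}\ge(1-s)^x$ give
\[
\sum_{j<k}\frac{(-x)^j}{j!}=e^{-x}+\frac{x^k}{(k-1)!}\int_0^1(1-s)^{k-1}e^{-xs}\,ds\ \ge\ e^{-x}+\frac{x^k}{k!}\cdot\frac{k}{k+x}.
\]
So \eqref{E:odd} is positive on $[0,k]$.

Suppose that $F$ has no zero in $|z|\le R$, and that $|F|\le e^A$ there. Write $\log F=\sum_{n\ge1}g_nz^n$. Then $g_nR^n=\frac1\pi\int_0^{2\pi}(\log|F(Re^{i\theta})|-A)e^{-in\theta}d\theta$, and $\log|F|$ has mean zero on the circle. This gives Carath\'eodory's inequality $|g_n|R^n\le2A$.

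For $k\ge5$ we may take $A=k$, and $|g_k|\ge1/(2\,k!)$ by \eqref{E:small}. Thus $k^{k-1}/k!\le4$. This is false, since $k^{k-1}/k!$ is increasing and equals $625/120$ at $k=5$. For $k=3$ we have $|F|\le\frac12(1+R+R^2/2+e^R)<22$, and \eqref{E:small} gives
\[
g_4=\frac{1-a_3}{6}-\frac{1-a_4}{24}\ge\frac1{24}.
\]
But $R^4/24>6.25$, whereas $2\log22<6.2$. So in both cases $F$ has a zero in the disc.

It follows that the Taylor series of $F'/F$ has radius of convergence $R_0\le R$. If all but finitely many of its coefficients were nonnegative, or all but finitely many were nonpositive, then $R_0$ would be a singular point by Pringsheim's theorem. This contradicts $F(R_0)>0$.
\end{proof}

\subsection{Sharpness}
The next construction is modeled on Stanley's colored graphs \cite{St78,Sagan}.

\begin{lemma}\label{L:ex}
Let $c(t,j)$ be positive integers, for $j\ge2$ and $1\le t\le j$. There is an exponential structure with
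\[
M(n)=\prod_{j=2}^n\prod_{t=1}^jc(t,j)^{\binom nt}.
\]
\end{lemma}
\begin{proof}
A \emph{site} of a finite set $B$ is a pair $(T,j)$ with $T\subseteq B$, $1\le|T|\le j$ and $2\le j\le|B|$. Its possible colors are $1,\ldots,c(|T|,j)$. A site of $B$ is a site of every superset of $B$, disjoint sets share no site, and a singleton has no site.

Let $\Q_n$ consist of the pairs $(\pi,f)$, where $\pi\in\Pi_n$ and $f$ colors those sites of $[n]$ that are not sites of any block of $\pi$. Put $(\pi,f)\le(\pi',f')$ if $\pi\le\pi'$ and $f'$ is a restriction of $f$. The elements above $(\pi,f)$ correspond to the partitions coarser than $\pi$. An element below $(\pi,f)$ is specified by choosing, independently for each block $B$ of $\pi$, a partition of $B$ and a coloring of the sites of $B$ that are not sites of its parts. These elements therefore form $\prod_B\Q_{|B|}$. The minimal elements are the partition into singletons with any coloring of all sites of $[n]$. The three axioms and the formula follow.
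\end{proof}

Given $k,m\ge2$, take $c(k,k)=m$, $c(k+1,k+1)=N$, and all other values equal to $1$. The index is $k$, and $M(k)=m$. As $N\to\infty$, the coefficients of $F$ tend to those of $F_0$. This shows that \eqref{E:lower} is sharp and completes the proof of Theorem~\ref{T:sign}.

For instance, $M(n)=2^{\binom n3}$ gives $r_3=-1$ and $r_4=-17$, while $M(n)=2^{\binom n4}$ gives $r_4=1$ and $r_5=49$. The three classical examples have index $2$ (for $r\ge2$), and there the bound is explicit.

\begin{corollary}
Let $M(2)\ge2$, and let $\alpha,\beta=\frac12\bigl(1\pm\sqrt{1-2/M(2)}\bigr)$. Then for all $n\ge1$,
\[
r_n\ \ge\ (\alpha^n+\beta^n)(n-1)!\,M(n)\ \ge\ 2^{1-n}(n-1)!\,M(n),
\]
and neither constant can be increased.
\end{corollary}
\begin{proof}
Here $F_0=(1-\alpha z)(1-\beta z)$, with $\alpha,\beta>0$ and $\alpha+\beta=1$. Apply Theorem~\ref{T:sign} and convexity. For $M(2)=2$ the two constants coincide.
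\end{proof}

\subsection{Weighted pyramids}
Let $k$ be even and $W(n)=n!\,M(n)$. By Lemma~\ref{L:pos}, the rational numbers
\[
\gamma_j=W(j)\,[z^j]P,\qquad\delta_j=W(j)\,[z^{j-1}]DU
\]
are nonnegative. For each $\pi\in\Q_n$, take the blocks of $\pi$ as pieces and let any two of them cross. A pyramid is then a linear order of the blocks. Give a block of size $j$ the weight $\delta_j$ if it is the top and $\gamma_j$ otherwise, and weight a pyramid by the product over its blocks.

\begin{corollary}
For every exponential structure of even index and every $n\ge2$, the total weight of these pyramids, over all $\pi\in\Q_n$, is $nr_n$.
\end{corollary}
\begin{proof}
By \eqref{E:key},
\[
nr_n=\sum_{s\ge0}\ \sum_{j_0+\cdots+j_s=n}\frac{W(n)}{W(j_0)\cdots W(j_s)}\,\delta_{j_0}\gamma_{j_1}\cdots\gamma_{j_s}.
\]
By \eqref{E:type}, the fraction counts the elements of $\Q_n$ together with an ordering of their blocks in which the sizes are $j_0,\ldots,j_s$.
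\end{proof}

\section{On exponential structures with a crossing system}\label{S:cross}
The pyramids of \cite{Jin} carry no weights, and their pieces are the points of a minimal element. We isolate the property responsible for this. A set of vertices of a graph is \emph{stable} if no two of them cross, and a partition is stable if all its blocks are.

\begin{definition}
A \emph{crossing system} on $\Q_n$ assigns to each minimal element $\rho$ a simple graph $\Gamma_\rho$ on the points of $\rho$, in such a way that each $\pi\in\Q_n$ is a stable partition of $\Gamma_\rho$ for exactly one minimal $\rho\le\pi$.
\end{definition}

\begin{theorem}\label{T:pyr}
Suppose that $\Q_n$ has a crossing system, and mark an arbitrary point in each minimal element. Then $r_n$ is the number of pairs $(\rho,H)$, where $\rho$ is minimal and $H$ is a pyramid for $\Gamma_\rho$ on all points of $\rho$ whose top is the marked point. A crossing system exists whenever $\bar\Q_n$ is CL-shellable.
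\end{theorem}
\begin{proof}
We have $\mu(\hat0,\hat1)=-\sum_{\pi\in\Q_n}\mu(\pi,\hat1)$ and $\mu(\pi,\hat1)=(-1)^{|\pi|-1}(|\pi|-1)!$. Grouping the elements $\pi$ according to the crossing system gives
\[
r_n=\sum_\rho(-1)^{n-1}\sum_{\pi\text{ stable in }\Gamma_\rho}(-1)^{|\pi|-1}(|\pi|-1)!.
\]
The chromatic polynomial of $\Gamma_\rho$ is the sum of $t(t-1)\cdots(t-|\pi|+1)$ over its stable partitions $\pi$. So the inner sum is its linear coefficient, and \eqref{E:GZ} proves the first claim.

By Bj\"orner and Wachs \cite[Theorem 3.2]{BW}, a CL-shellable poset has a recursive atom ordering. In particular, the minimal elements of $\Q_n$ can be listed as $\rho_1,\rho_2,\ldots$ so that the following holds: if $i<j$ and $\rho_i,\rho_j<\pi$, then some $\sigma\le\pi$ covers both $\rho_j$ and some $\rho_h$ with $h<j$. Let two points of $\rho_j$ cross if the element obtained by merging them covers some $\rho_h$ with $h<j$. Then $\pi\ge\rho_j$ is stable in $\Gamma_{\rho_j}$ if and only if $\rho_j$ is the first minimal element below $\pi$. This is a crossing system.
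\end{proof}

In the classical examples a crossing system can be written down directly. It suffices to check that each block has exactly one decomposition into pairwise noncrossing points.

\begin{example}
In $\Pi_n^{(r)}$ the points are $r$-sets. Let two of them cross unless one lies entirely to the left of the other. The only noncrossing decomposition of a block cuts it into consecutive runs of length $r$. Marking the point that contains $rn$ gives Jin's pyramid theorem for $\Pi_n^{(r)}$.
\end{example}

\begin{example}\label{X:r}
A minimal element of $\Q_n^{(r)}$ is a set of $n$ points of $[n]^r$, no two of which agree in any coordinate. Let two points cross if they are incomparable in the product order. The only noncrossing decomposition of $(B_1,\ldots,B_r)$ matches the $i$-th smallest elements of $B_1,\ldots,B_r$ for each $i$. Marking the point with first coordinate $1$ gives Jin's pyramid theorem for $\Q_n^{(r)}$.
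\end{example}

\begin{example}
In $\Q_n(q)$ the points are lines. Represent a line by the vector whose first nonzero entry is $1$, and call the position of that entry its pivot. Let two lines cross unless each vector vanishes at the pivot of the other. The only noncrossing decomposition of a subspace is its reduced row echelon basis. So $r_n(\Q_n(q))$ counts pyramids of $n$ independent lines with a prescribed top.
\end{example}

\subsection{Positivity without crossing systems}
If the index $k$ is finite and at least $3$, then $\Q_k$ has no crossing system. Indeed, $M(2)=1$ would force every $\Gamma_\rho$ to have no edges, and $\hat1$ would be stable for $M(k)>1$ choices of $\rho$. Crossing systems can also fail to exist in index $2$. Thus the positivity in Theorem~\ref{T:sign} cannot be deduced from them, or from CL-shellability.

\begin{proposition}\label{P:no}
There is an exponential structure with $r_n>0$ for all $n$ such that $\Q_n$ has no crossing system for any sufficiently large $n$.
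\end{proposition}
\begin{proof}
In Lemma~\ref{L:ex} take $c(1,2)=c(1,4)=2$ and all other values equal to $1$. Then $(a_2,a_3,a_4)=(\frac14,\frac18,\frac1{256})$, and $r_n>0$ for all $n$ by Theorem~\ref{T:sign}.

Suppose that $\Q_n$ has a crossing system. For $j\ge2$, let $N_j$ be the average over $\rho$ of the number of stable $j$-sets in $\Gamma_\rho$. The pairs of a minimal element and a stable $j$-set correspond bijectively to the elements of $\Q_n$ with one block of size $j$ and otherwise singletons. Hence $N_j=\binom nja_j$ by \eqref{E:type}.

We now use the double count of Moon and Moser \cite{MM}. For a stable set $K$, let $d(K)$ be the number of points outside $K$ that extend it to a stable set. If $K$ is a stable triple, then a point extending two of its pairs extends $K$. Therefore $\sum_{e\subset K}d(e)\le n+2d(K)$, where $e$ runs over the three pairs. Sum over $K$ and average over $\rho$. The sum of $d(e)^2$ over stable pairs then has average at most $nN_3+8N_4$, while the sum of $d(e)$ has average $3N_3$. The Cauchy--Schwarz inequality gives
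\[
9N_3^2\le N_2(nN_3+8N_4).
\]
If this held for infinitely many $n$, the coefficients of $n^6$ would satisfy $3a_3^2\le a_2(a_3+2a_4)$. This says $a_4\ge\frac1{32}$, a contradiction.
\end{proof}

\section{On the poset $\Q_n^{(r)}$}\label{S:tree}
Fix $r\ge2$. Call a finite nonempty set $S\subset\mathbb Z^r$ \emph{generic} if no two of its points agree in any coordinate. As in Example~\ref{X:r}, two points cross if they are incomparable in the product order.

\begin{definition}\label{D:tree}
An \emph{$r$-dimensional complete non-ambiguous tree} on a generic set $S$ is a rooted tree whose vertices are distinct points of $\mathbb Z^r$ and whose set of leaves is $S$, such that:
\begin{enumerate}
\item each internal vertex has exactly two children, which are not ordered, and is their coordinatewise minimum;
\item if a vertex and its parent agree in the first $j$ coordinates, then some leaf agrees with them in these coordinates.
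\end{enumerate}
It has \emph{size} $2n-1$ if $S$ is an $n$-element subset of $[n]^r$.
\end{definition}

\begin{theorem}\label{T:tree}
For every $r\ge2$, the number of $r$-dimensional complete non-ambiguous trees of size $2n-1$ is $r_n(\Q_n^{(r)})$. Each such tree is determined by its set of vertices. For $r=2$ they are, up to translation, the complete non-ambiguous trees of \cite{ABBS}.
\end{theorem}

We describe the trees recursively in Lemma~\ref{L:rec} and match them with pyramids in Lemma~\ref{L:bij}. Let $\ell_i(S)$ be the point of $S$ with the least $i$-th coordinate. Any two of the points $\ell_1(S),\ldots,\ell_r(S)$ are equal or cross. If they are not all equal, let $j(S)$ be the least $j$ with $\ell_j(S)\ne\ell_1(S)$.

\begin{lemma}\label{L:rec}
Let $S$ be generic with $|S|\ge2$. If the points $\ell_i(S)$ are all equal, there is no tree on $S$. Otherwise the trees on $S$ are obtained, each exactly once, by choosing a decomposition $S=A\sqcup B$ with $\ell_1(S)\in A$ and $\ell_{j(S)}(S)\in B$, choosing trees on $A$ and on $B$, and joining them at a new root.
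\end{lemma}
\begin{proof}
By condition (1), a vertex whose descendant leaves form the set $X$ has the same $i$-th coordinate as $\ell_i(X)$, and no other leaf has this coordinate. In particular, the two subtrees at the root again satisfy Definition~\ref{D:tree}. Let their leaf sets be $A\ni\ell_1(S)$ and $B$.

The child belonging to $A$ agrees with the root in coordinate $i$ exactly when $\ell_i(S)\in A$. The other child differs from the root in the first coordinate. So condition (2) at the root says that $\ell_1(S),\ldots,\ell_j(S)$ are equal whenever they all lie in $A$. The root differs from both children exactly when some $\ell_i(S)$ lies in $B$. These two requirements together are equivalent to the existence of $j(S)$ with $\ell_{j(S)}(S)\in B$.

It remains to see that the vertices of the joined tree are distinct. Two vertices that share a coordinate have a common descendant leaf, so one is an ancestor of the other. Vertices increase strictly in the product order along every path from the root to a leaf. Hence no two coincide.
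\end{proof}

\begin{lemma}\label{L:bij}
For every generic $S$ there is an explicit bijection $\Phi$ from the trees on $S$ to $\Pyr(S,\ell_1(S))$.
\end{lemma}
\begin{proof}
We use induction on $|S|$, the case $|S|=1$ being trivial. If $|S|\ge2$ and all $\ell_i(S)$ are equal, then this point crosses no other point of $S$, and both sets are empty.

Otherwise put $j=j(S)$, $u=\ell_1(S)$ and $v=\ell_j(S)$. Decompose a tree $T$ into trees $T_A$ and $T_B$ by Lemma~\ref{L:rec}. Then $\ell_1(A)=u$ and $\ell_j(B)=v$. Put $H_A=\Phi(T_A)\in\Pyr(A,u)$. The pyramid $\Phi(T_B)$ has top $\ell_1(B)$, which equals $v$ or crosses it. In the first case let $H_B=\Phi(T_B)$. In the second, let $H_B\in\Pyr(B,v)$ be the image of $\Phi(T_B)$ under the change of top in Lemma~\ref{L:split}. Define $\Phi(T)=H_B\circ H_A$. Since $u$ and $v$ cross, Lemmas~\ref{L:split} and~\ref{L:rec} show that $\Phi$ is a bijection.
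\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:tree}]
The count follows from Lemma~\ref{L:bij}, Example~\ref{X:r} and Theorem~\ref{T:pyr}.

By Lemma~\ref{L:rec}, each vertex $y$ other than the root shares a coordinate with its parent. Every vertex that is smaller than $y$ in the product order and shares a coordinate with $y$ is an ancestor of $y$. So the parent is the greatest such vertex, and the vertex set determines the tree.

Let $r=2$. The trees of \cite{ABBS} are point sets with a root in the corner of the grid and no empty row or column. Every other point has an earlier point in its row or in its column, but not in both; the nearest one is its parent, and each point has zero or two children. In such a tree each row and each column contains exactly one leaf, and each internal vertex is the minimum of its two children. Condition (2) is then automatic.

Conversely, take a tree as in Definition~\ref{D:tree}, with leaves in $[n]^2$. Its root is $(1,1)$, and the vertices in each row and each column form a nonempty path ending at a leaf. Any other vertex shares exactly one coordinate with its parent, so it is the first vertex of exactly one of its two lines. This is the condition of \cite{ABBS}.
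\end{proof}

\end{document}
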